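# Polygons, flat connections, and the special fibres of conformal block degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard, Manon and Millson proved that the toric fibres of polygon spaces are homeomorphic to the Kamiyama–Yoshida quotients. We extend this theorem to flat connections on any compact oriented surface, with any simple simply connected compact structure group. We also describe the intermediate fibres of the degeneration, which gives a Narasimhan–Seshadri theorem for the conformal block compactification over every stable curve. The proof shows that the algebra of conformal blocks is finitely generated for every simple group.

## 1. Introduction

A triangulation of an $n$-gon determines a toric degeneration of the space $M_{\mathbf r}$ of polygons in $\mathbb R^3$. The main theorem of [HMM] identifies the toric fibre with a quotient of $M_{\mathbf r}$: when a diagonal has length zero, the two halves of the polygon may be rotated independently. A framed version describes the toric fibre of the Grassmannian.

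### Notation

Let $G$ be a simple simply connected complex group with maximal compact subgroup $K$, maximal torus $T$ and highest root $\theta$. Put $\mathfrak p=i\mathfrak k$ and $\mathfrak a=\mathfrak p\cap\operatorname{Lie}T$. We identify weights with elements of $\mathfrak a$ using the invariant form with $|\theta|^2=2$. Put
$$\Pi=\{\xi\in\mathfrak a:\alpha(\xi)\le1\text{ for all roots }\alpha\},\qquad \mathfrak A=\{\xi\in\Pi\text{ dominant}\},\qquad \Omega=\operatorname{Ad}(K)\,\mathfrak A .$$

The alcove $\mathfrak A$ parametrizes the conjugacy classes of $K$. So every $u\in K$ is $e^{2\pi i\eta}$ for some $\eta\in\Omega$, unique up to conjugation by the connected centralizer $Z(u)\subset K$.

The $\pm1$-eigenspaces of $\operatorname{ad}\eta$ generate a semisimple ideal of the complexified Lie algebra of $Z(u)$. Let $S(u)\subset Z(u)$ be the corresponding connected normal subgroup. It depends only on $u$, and it is trivial unless $\eta\in\partial\Omega$. Let $Z'(u)$ be the commutator subgroup of $Z(u)$. If $K_\eta$ is the stabilizer of $\eta$, then
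$$Z(u)=K_\eta\,S(u),\qquad Z'(u)=[K_\eta,K_\eta]\,S(u).\tag{1.1}$$

### The theorem

Let $(C_0;p_1,\dots,p_n)$ be a stable pointed curve, $D$ any set of its nodes, and $C_D$ the partial normalization at $D$. Define
$$\mathbb V_D=\bigoplus_{l\ge0}\ \bigoplus_{\chi_1,\dots,\chi_n}\ \bigoplus_{(\chi_e)_{e\in D}}\mathbb V^\dagger_{C_D}\big(l;\ \chi_1,\dots,\chi_n,\ (\chi_e,\chi_e^*)_{e\in D}\big).$$
Here $\mathbb V^\dagger$ is the space of conformal blocks of level $l$, tensored over connected components, and the algebra is graded by $l$. For rational $\mathbf r\in\mathfrak A^n$, let $\mathbb V_D(\mathbf r)$ be the subalgebra where $\chi_j=lr_j$ for all $j$.

Manon [Ma] showed that the algebras $\mathbb V_\emptyset$ form a flat family over $\overline{\mathcal M}_{g,n}$, and that they degenerate further to $\mathbb V_D$ with $D$ the set of all nodes. For $SL_2$ and a maximally degenerate curve, this last algebra is toric.

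Let $\Sigma$ be the topological smoothing of $C_0$, with a disc removed around each $p_j$. It has a vanishing circle $c_e$ for each node $e$. Consider two moduli spaces of flat $K$-bundles on $\Sigma$.

- In $\mathcal R$, each boundary circle carries a frame at a base point, and its holonomy $u_j$ in that frame lies in $e^{2\pi i\mathfrak A}$.
- In $\mathcal R(\mathbf r)$ there are no frames, and $u_j$ is conjugate to $e^{2\pi ir_j}$.

If $u_e$ is the holonomy around $c_e$, we can cut a flat bundle along $c_e$ and reglue it by any element of $Z(u_e)$. Call two points **$D$-congruent**, written $\approx_D$, if they are related by:

- regluing by $Z'(u_e)$ for $e\in D$;
- regluing by $S(u_e)$ for $e\notin D$;
- in $\mathcal R$, also changing the $j$-th frame by $Z'(u_j)$.

**Theorem A.** *For every $G$, $C_0$, $D$ and rational $\mathbf r$, the algebras $\mathbb V_D$ and $\mathbb V_D(\mathbf r)$ are finitely generated, and there are homeomorphisms*
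$$\mathcal R/\!\approx_D\ \cong\ \operatorname{Proj}\mathbb V_D,\qquad \mathcal R(\mathbf r)/\!\approx_D\ \cong\ \operatorname{Proj}\mathbb V_D(\mathbf r).$$
*The compact torus given by the grading $\chi_e$ acts by regluing along $c_e$ (bending). The one given by $\chi_j$ acts by rotating the $j$-th frame.*

**Relation to [HMM].** Take $K=SU(2)$, a maximally degenerate curve of genus zero with dual tree $\mathcal T$, and $D$ the set of all nodes. Then $\mathcal R(\mathbf r)$ is a space of polygons in $S^3$. Suppose their perimeter is less than $2\pi$. Then no diagonal has holonomy $-1$, so $\approx_D$ is the Kamiyama–Yoshida relation. The level inequalities in Manon's semigroup are vacuous, so $\operatorname{Proj}\mathbb V_D(\mathbf r)$ is the toric variety $(M_{\mathbf r})_0^{\mathcal T}$ of [HMM]. This case is their theorem, with the polygons drawn on a sphere.

### Previous results, and what is new

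- Hilgert, Manon and Martens [HiMM] extended [HMM] to horospherical contractions for any compact group. This covers polygons in Lie algebras, but not flat connections.
- Hurtubise and Jeffrey [HJ] treated $SU(2)$-connections. Hurtubise, Jeffrey and Sjamaar [HJS1] defined the space $\mathcal R/\!\approx$ for smooth $C_0$ and all $K$. They identified it with an algebraic variety for $SU(m)$ [HJS2], and indicated only a possible approach for other groups.
- Biswas and Hurtubise [BH] used these spaces to degenerate the $SU(m)$ moduli space. Their limit corresponds to taking $D$ to be all nodes.
- Bhosle, Biswas and Hurtubise [BBH] proved a correspondence for a Grassmannian compactification of framed $U(m)$-bundles, and outlined a version for nodal curves.
- Finite generation of $\mathbb V_\emptyset$ was proved in type A [BG, MY], in type C without marked points [Wi], and for all classical groups by Zhang and Zhou [ZZ]. The authors of [BG] and [MY] asked about arbitrary $G$.

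To my knowledge, Theorem A is new in three ways.

1. It holds for every $K$. In particular, the space of [HJS1] is always homeomorphic to a projective variety.
2. It holds for every $D$. For $D=\emptyset$ it describes the fibres of the conformal block compactification over the boundary of $\overline{\mathcal M}_{g,n}$. I know no earlier such description, even for $SL_2$, where one collapses the regluings along the vanishing circles with holonomy $-1$.
3. It gives finite generation for the five exceptional groups, by an argument uniform in $G$.

The main step is Theorem B below. Its proof combines subharmonicity on the surface with an inequality on the disc, which comes from the operator concavity of the logarithm.

## 2. Framed bundles

In §§2–7, $C$ is a smooth connected projective curve of genus $g_C$ with $n\ge1$ marked points $p_j$. Fix disjoint closed coordinate discs $|z_j|\le1$ centred at them.

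Put $\mathbf G=G^n$ and $\mathbf K=K^n$. Roots and weights are those of $\mathbf G$, and we usually suppress the index $j$. Fix a faithful representation $V$ of $G$, unitary for $K$, with $\operatorname{tr}_V(XX')=d\langle X,X'\rangle$.

**The flat side.** Let $N$ be the compact space of isomorphism classes of triples $\nu=(\rho,f,\eta)$, where

- $\rho$ is a flat $K$-bundle on $C\setminus\{p_j\}$;
- $f_j$ is a frame at $z_j=1$;
- $\eta\in\Omega^n$, and flat continuation around $p_j$ takes $f_j$ to $f_je^{2\pi i\eta_j}$.

This is part of Jeffrey's extended moduli space [Je]. The group $\mathbf K$ acts by $k(\rho,f,\eta)=(\rho,fk^{-1},\operatorname{Ad}_k\eta)$. Write $(\rho,f,\eta)\sim(\rho,fk,\eta)$ when $k_j\in S(e^{2\pi i\eta_j})$ for all $j$.

**The algebraic side.** Let $\mathcal F$ be the stack of $G$-bundles $E$ on $C$ with frames $b_j\in E_{p_j}$. The group $\mathbf G$ acts by $b\mapsto bg^{-1}$. Let $\mathcal L$ be the pullback of the positive generator of $\operatorname{Pic}(\mathrm{Bun}_G)$, and put
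$$A=\bigoplus_{l\ge0}H^0(\mathcal F,\mathcal L^l),\qquad Y=\operatorname{Proj}A .$$
We regard $s\in A_l$ as a function on the total space of $\mathcal L^{-1}$. It has *weight* $\chi$ if $s(t\hat x)=\chi(t)s(\hat x)$ for $t\in T^n$.

We use only complex points, with the classical topology. Until finite generation is proved, this means the coarsest topology in which the sets $\{s\ne0\}$ are open and the elements of $A[1/s]_0$ are continuous.

A **weak moment map** on a polarized projective $\mathbf G$-variety is a continuous $\mathbf K$-equivariant map $\mu$ to $\mathfrak p^n$ such that, for all $X\in\mathfrak p^n$:

- **(M1)** if $X$ does not fix $y$, then $\langle X,\mu(e^Xy)-\mu(y)\rangle>0$;
- **(M2)** if $X$ fixes $y$, then $\langle X,\mu(y)\rangle$ is the weight of $X$ on $\mathcal O(-1)_y$.

Polarizations may be rational.

**Theorem B.** *The algebra $A$ is finitely generated. There is a $\mathbf K$-equivariant homeomorphism $\Psi:N/\!\sim\ \to Y$, and $\Psi(\rho,f,\eta)\mapsto\eta$ is a weak moment map.*

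### Results we quote

The loop group $\mathbf G((z))$ acts by regluing on bundles with formal frames at the $p_j$. Write $\mathrm{Bun}(\mathcal H)$ for the quotient stack by a subgroup $\mathcal H$. Thus $\mathcal F=\mathrm{Bun}(\mathbf G_1)$, where $\mathbf G_1=\ker(\mathbf G[[z]]\to\mathbf G)$.

**(F1)** [LS, Ku] The stack $\mathcal F$ is smooth and connected, of dimension $(g_C-1+n)\dim G$. By the Harder–Narasimhan stratification it is quasi-compact outside codimension two. Hence $A$ is a domain, and the nonvanishing locus $\mathcal F_s$ of a section has ring of functions $A[1/s]_0$.

Let $B^-$ be the negative Borel subgroup. The Picard group of the stack of bundles with $B^-$-reductions at the $p_j$ consists of the bundles $\mathcal L(l,\chi)$. Their sections are the $(B^-)^n$-semi-invariants of weight $\chi$ in $A_l$. These are the finite-dimensional spaces of conformal blocks, and this fixes our labelling convention. Also $\det R\Gamma(C,E(V))^{-1}=\mathcal L^d$.

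**(F2)** [LS, Ku] For a root $\alpha$, consider the $SL_2$ generated by $z\mathfrak g_\alpha$ and $z^{-1}\mathfrak g_{-\alpha}$. Its orbits give maps $\mathbb P^1\to\mathrm{Bun}(T^n\mathbf G_1)$ through every point. On these curves, an element of $A_l$ of weight $\chi$ is a section of a line bundle of degree $2(l-\langle\alpha,\chi\rangle)/|\alpha|^2$. In particular, the weights of $A_l$ lie in $l\Pi^n$, and $A_0=\mathbb C$.

**(F3)** Call a stack an *affine quotient* if it is the quotient of an affine scheme of finite type by a general linear group. Its functions form a finitely generated algebra and separate closed points, and its closed points have reductive stabilizers.

A vector bundle with trivial determinant on a curve is semistable if and only if some theta function is nonzero at it [Fa]. Theta functions are sections of positive powers of $\det R\Gamma^{-1}$. This bundle is ample on the moduli space, so their nonvanishing loci are affine quotients. Finitely many of these cover the semistable stack, whose closed points are the polystable bundles.

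**(F4)** Let $\xi\in\mathfrak a^n$ be rational, with $m\xi$ a cocharacter. Put $z=\tau^m$ and
$$\mathcal P_\xi=\{\gamma\in\mathbf G((z)):z^{-\xi}\gamma z^{\xi}\in\mathbf G[[\tau]]\}.$$
This parahoric group is generated by $T^n[[z]]$ and the root groups of the $z^i\mathfrak g_\beta$ with $i\ge\beta(\xi)$.

Choose a cyclic cover $\tilde C\to C$ of degree $m$ and genus at least two, totally ramified over the $p_j$. Let $\Gamma$ be its Galois group. Given a bundle $E$ with formal frames $b$, pull it back to $\tilde C$ and modify it so that $bz^\xi$ is a frame. Call the result $\tilde E$. This identifies $\mathrm{Bun}(\mathcal P_\xi)$ with an open and closed substack of the stack of $\Gamma$-equivariant $G$-bundles on $\tilde C$ [BS].

The morphism
$$\pi_\xi:\mathrm{Bun}(\mathcal P_\xi)\to\mathrm{Bun}_{SL(V)}(\tilde C),\qquad E\mapsto\tilde E(V),$$
is affine and of finite type. Indeed, $G$-reductions and $\Gamma$-structures are sections of affine schemes over the projective curve $\tilde C$, subject to closed conditions.

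## 3. Faces of $\Pi^n$

Let $\sigma$ be a closed face of $\Pi^n$, possibly $\Pi^n$ itself. Let $\sigma^\circ$ be its relative interior and $\zeta$ the average of its vertices. Let $R_\sigma$ be the set of roots equal to $1$ on $\sigma$, and put $\lambda=\sum_{\alpha\in R_\sigma}\alpha$.

The function $\langle\lambda,\cdot\rangle$ attains its maximum on $\Pi^n$ exactly along $\sigma$. So a Weyl group element preserves $\sigma$ if and only if it fixes $\lambda$.

Let $\xi\in\sigma^\circ$, and let $\beta$ be a root with reflection $s_\beta$. From $\langle\lambda,s_\beta\xi\rangle\le\langle\lambda,\xi\rangle$ we get $\beta(\xi)\beta(\lambda)\ge0$. If $\beta(\xi)=0$, then $s_\beta$ preserves $\sigma$, so $\beta(\lambda)=0$. If $\beta(\lambda)=0$, then $s_\beta$ fixes $\zeta$.

Hence $\beta(\zeta)$ and $\beta(\lambda)$ have the same sign, and $\lambda$ is dominant if $\xi$ is. Moreover, for $i\in\mathbb Z$,
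$$i>\beta(\zeta)\ \Longrightarrow\ i>\beta(\xi).\tag{3.1}$$
The case $i=0$ was just shown. For $i=1$ both sides say $\beta\notin R_\sigma$. The other cases are trivial.

We attach the following groups to $\sigma$.

- $H\subset\mathbf G$ is the centralizer of $\lambda$, equivalently of $\zeta$. It contains the centralizer of $\xi$.
- $P=HU$ is the parabolic subgroup whose unipotent radical $U$ has the roots with $\beta(\lambda)>0$.
- $S$ is generated by the root groups of $\pm R_\sigma$. It is the complexification of $\prod_jS(e^{2\pi i\xi_j})$, and it commutes with $\xi-\zeta$.
- $L=HS$ is the centralizer of $e^{2\pi i\zeta}$.
- $\mathcal Q$ is the kernel of the homomorphism $\mathcal P_\zeta\to L/S$ given by $\gamma\mapsto(z^{-\zeta}\gamma z^\zeta)|_{\tau=0}$.

Comparing root groups by means of (3.1) gives
$$\mathbf G_1\subset\mathcal Q\subset\mathcal P_\xi\subset\mathcal P_\zeta\qquad\text{for rational }\xi\in\sigma^\circ.\tag{3.2}$$
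The group $H$ normalizes $\mathcal Q$, and $e^{t\lambda}\in\mathcal Q$. If $\sigma=\Pi^n$, then $\mathcal Q=\mathbf G_1$.

Finally, put
$$a(\xi)=-\sum_{\alpha\notin R_\sigma}\log(1-\alpha(\xi))\,\alpha .$$
This is modelled on the gradient of Guillemin's potential for a polytope. Term by term,
$$\langle\xi'-\xi,\ a(\xi')-a(\xi)\rangle\ge0\qquad(\xi,\xi'\in\sigma^\circ).\tag{3.3}$$
By Weyl equivariance, $\beta(\xi)=0$ implies $\beta(a(\xi))=0$. Together with (3.3) for $\xi'=s_\beta\xi$, where $\beta$ is a root of $H$, this shows that $a(\xi)$ is dominant for $H$ whenever $\xi$ is.

## 4. Four inequalities

For $g\in\mathbf G$ and $X,X'\in\mathfrak p^n$, put
$$q(g)=|\log g^*g|^2,\qquad \Delta(g;X,X')=\langle X',\log gg^*\rangle-\langle X,\log g^*g\rangle .$$
We use the same notation for operators on a finite-dimensional Hilbert space, with the trace form. The identity $d\operatorname{tr}(\log M)^2=2\operatorname{tr}(\log M\cdot M^{-1}dM)$ for positive $M$ gives
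$$\frac{d}{dt}\,q(g_t)=4\Delta(g_t;X,X')\qquad\text{for }g_t=e^{tX'}ge^{-tX}.\tag{4.1}$$

The first lemma is the subharmonicity familiar from Donaldson's work on Hermitian metrics.

**Lemma 4.1.** *If $\Phi(z)$ is a holomorphic invertible matrix, then $\partial_z\partial_{\bar z}\,q(\Phi)\ge0$, with equality only where $\Phi'=0$.*

*Proof.* Put $M=\Phi^*\Phi$ and $B=\Phi^{-1}\Phi'$. Then $\partial_zq=2\operatorname{tr}(B\log M)$ and $\partial_{\bar z}M=B^*M$. Diagonalize $M$ at the given point, with eigenvalues $m_i$. Then
$$\partial_z\partial_{\bar z}\,q=2\sum_{i,k}|B_{ik}|^2\,m_i\,\frac{\log m_i-\log m_k}{m_i-m_k},$$
where the fraction means $1/m_i$ if $m_i=m_k$. ∎

**Lemma 4.2.** *Let $\mathcal U$ be a unipotent group of operators on a finite-dimensional Hilbert space, normalized by $h$ and $h^*$. Let $X,X'$ be Hermitian, and suppose that their spectral subspaces $\{X>c\}$ and $\{X'>c\}$ are all $\mathcal U$-stable. Then, for $g\in h\,\mathcal U$,*
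$$\Delta(g;X,X')\ge\Delta(h;X,X').$$
*If equality holds and $h$ commutes with $X$, then so does $g$.*

*Proof.* Let $W$ be a $\mathcal U$-stable subspace of dimension $r$, with orthogonal projection $p_W$. Let $v$ be a unit vector in $\Lambda^rW$. It lies in the space $F$ of $\mathcal U$-fixed vectors in the $r$-th exterior power. The space $F$ is stable under $h$ and $h^*$, and $g$ acts on it as $h$ does. So the compression of $g^*g$ to $F$ is the restriction of $h^*h$.

The logarithm is operator concave, so the compression of $\log M$ is at most the logarithm of the compression of $M$ [Bh, Ch. V]. Evaluating at $v$ gives
$$\operatorname{tr}(p_W\log g^*g)\le\operatorname{tr}(p_W\log h^*h).\tag{4.2}$$
Equality holds when $W$ is the whole space. Now $X$ is a scalar plus a positive combination of its projections $p_{\{X>c\}}$. Hence $\operatorname{tr}(X\log g^*g)\le\operatorname{tr}(X\log h^*h)$. Applying this to $g^{-1}$ and $X'$, and adding, gives the inequality.

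Suppose that equality holds and $h$ commutes with $X$. For $W=\{X>c\}$, the right side of (4.2) equals $\log\langle g^*gv,v\rangle$. By strict concavity of the scalar logarithm, $v$ is an eigenvector of $g^*g$. So $W$ is stable under both $g$ and $g^*$. Thus $g$ commutes with $X$. ∎

**Lemma 4.3 (the disc inequality).** *Let $\xi,\xi'\in\sigma^\circ$ and $h_0\in H$. Let $\gamma\in h_0\mathcal Q$ be holomorphic on a neighbourhood of $\{0<|z|\le1\}$. Let $J(t)$ be the mean of $q(z^{-\xi'}\gamma z^\xi)$ over $|z|=e^t$. Then*
$$J'(0)\ge-4\Delta(h_0;\xi,\xi').$$

*Proof.* Choose $m$ with $m\zeta$ a cocharacter, put $z=\tau^m$, and set
$$\varphi(\tau)=z^{-\zeta}\gamma z^\zeta,\qquad \varphi_t(\tau)=e^{-t(\xi'-\zeta)}\,\varphi(e^{t/m}\tau)\,e^{t(\xi-\zeta)}\quad(t\le0).$$
These are holomorphic $\mathbf G$-valued functions on the closed disc, and $J(t)$ is the mean of $q(\varphi_t)$ over $|\tau|=1$.

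Give $V^{\oplus n}[\tau]/(\tau^k)$ the Hermitian structure of an orthogonal sum of $k$ copies of $V^{\oplus n}$. Let $M_k(\cdot)$ denote multiplication operators on this space. Put
$$X=\tfrac1m\tau\partial_\tau-(\xi-\zeta),\qquad X'=\tfrac1m\tau\partial_\tau-(\xi'-\zeta).$$
Then $M_k(\varphi_t)=e^{tX'}M_k(\varphi)e^{-tX}$. The same formula holds for the constant terms $\varphi_t(0)\in L$.

Let $\mathcal U$ be the image under $M_k$ of the elements of $z^{-\zeta}\mathcal P_\zeta z^\zeta$ with constant term $1$. It is unipotent and normalized by $L=L^*$. Its Lie algebra is spanned by the spaces $z^{i-\beta(\zeta)}\mathfrak g_\beta$ with $i>\beta(\zeta)$, where $\beta$ is a root or $0$. On such a space, $\operatorname{ad}X$ has eigenvalue $i-\beta(\xi)$, which is positive by (3.1). The same holds for $X'$. So Lemma 4.2 and (4.1) show that
$$t\longmapsto q(M_k(\varphi_t))-q(M_k(\varphi_t(0)))$$
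is nondecreasing.

Divide by $kd$. The second term becomes $q(\varphi_t(0))$. The first tends to $J(t)$ as $k\to\infty$, by Szegő's limit theorem, whose proof we recall. We have $\|M_k(\varphi_t)^{\pm1}\|\le\sup_{|\tau|=1}\|\varphi_t^{\pm1}\|$. So we may approximate both $(\log x)^2$ and $\varphi_t$ uniformly by polynomials. For a polynomial $\psi$, the matrix $(M_k(\psi)^*M_k(\psi))^r$ differs from the Toeplitz matrix of $(\psi^*\psi)^r$ in a bounded number of bounded entries. This gives the limit.

Hence $J(t)-q(\varphi_t(0))$ is nondecreasing. By (4.1),
$$J'(0)\ge-4\Delta(\varphi(0);\xi-\zeta,\xi'-\zeta).$$
Both $\xi-\zeta$ and $\xi'-\zeta$ are orthogonal to the ideal $\operatorname{Lie}S$ of $\operatorname{Lie}L$. So we may replace $\varphi(0)\in h_0S$ by $h_0$. Finally $\Delta(h_0;\zeta,\zeta)=0$, because $\zeta$ is central in $\operatorname{Lie}H$. ∎

**Lemma 4.4.** *Let $\xi,\xi',a,a'\in\mathfrak a^n$ be dominant for $H$. Let $h_0\in H$ and $h=e^{a'}h_0e^{-a}$. Then*
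$$\Delta(h;\xi,\xi')\ge\Delta(h_0;\xi,\xi')+2\langle\xi'-\xi,a'-a\rangle .$$

*Proof.* Take polar decompositions $h=ke^{X}$ and $h_0=k_0e^{X_0}$, and put $c(t)=e^{tX}e^ae^{-tX_0}$. Then $c(0)=e^a$ and $c(1)=k^{-1}e^{a'}k_0$.

Let $\psi(t)$ be the pairing of $\xi$ with the $H$-dominant conjugate of $\frac12\log c(t)^*c(t)$. If $\xi$ is a highest weight of $H$, then $\psi(t)$ is the logarithm of the operator norm of $c(t)$ in that representation. It is then convex, by the three lines theorem. By linearity in $\xi$, it is convex for every dominant $\xi$.

We have $\psi(t)\ge\langle\xi,\frac12\log c(t)^*c(t)\rangle$, with equality at $t=0$. Since $\xi$ commutes with $a$, the right side has derivative $\langle\xi,X-X_0\rangle$ at $0$. Therefore
$$\langle\xi,X-X_0\rangle\le\psi(1)-\psi(0)=\langle\xi,a'-a\rangle .$$
Apply the same argument to $h^{-1}=e^{a}h_0^{-1}e^{-a'}$ and $\xi'$, and add. ∎

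## 5. Construction of $\Psi$

For $\nu=(\rho,f,\eta)$, the frames $b=fz^{-\eta}$ are single-valued and holomorphic on the punctured discs. As in [MS], they extend the complexification of $\rho$ to a $G$-bundle $E(\nu)$ on $C$. Let $x(\nu)=(E(\nu),b|_{z=0})\in\mathcal F$.

The construction is holomorphic in the complexified parameters $(\rho,\eta)$. So $x$ lifts locally to a continuous map into a smooth atlas of $\mathcal F$. It is $\mathbf K$-equivariant.

**Lemma 5.1.** *For rational $\xi\in\mathfrak A^n$, the pullback of $\det R\Gamma^{-1}$ by $\pi_\xi$ is $\mathcal L(dm,dm\xi)$.*

*Proof.* The group $\mathcal P_\xi$ contains $(B^-)^n\mathbf G_1$, so the pullback is some $\mathcal L(l,\chi)$.

Take a $T$-bundle of degree $\delta$, and translate its frames by Weyl group elements $w_j$. The automorphism group $T$ acts on $\det R\Gamma(C,E(V))$ with weight $\sum_\omega(\omega(\delta)+1-g_C)\,\omega=d\delta$, where $\omega$ runs over the weights of $V$. So it acts on $\mathcal L(l,\chi)^{-1}$ with weight $l\delta-\sum w_j\chi_j$.

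The $T$-bundle $\tilde E$ has degree $m(\delta-\sum w_j\xi_j)$. So the same weight equals $dm(\delta-\sum w_j\xi_j)$. Varying $\delta$ and the $w_j$ gives the result. ∎

Theta functions therefore pull back to $(B^-)^n$-semi-invariants in $A_l$ of weight $l\xi$. We call these *theta sections of slope $\xi$*.

Consider the hyperplanes $\chi(\xi)\in\mathbb Z$, where $\chi$ is a root or a weight of $(\Lambda^\bullet V)^{\boxtimes n}$. They divide $\mathfrak A^n$ into finitely many relatively open *cells*. Rational points are dense in each cell, and each cell lies in a single $\sigma^\circ$.

**Lemma 5.2.** *Let $\nu$ have $\eta=\xi\in\mathfrak A^n$, and let $\xi^0$ be a rational point in the cell of $\xi$. Then $\pi_{\xi^0}(x(\nu))$ is polystable. Moreover, $x(\nu)$ gives a closed point of the preimage under $\pi_{\xi^0}$ of the semistable stack.*

*Proof.* Let $W$ be an $r$-dimensional subspace of the generic fibre of $E(\nu)(V)$, and let $0\ne\omega\in\Lambda^rW$. Write $\omega_\chi$ for the weight components of $\omega$ in the frame $b_j$. Put
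$$\deg_\xi W=\sum_{x\notin\{p_j\}}\operatorname{ord}_x\omega+\sum_j\min_\chi\big(\operatorname{ord}_{p_j}\omega_\chi-\chi(\xi_j)\big).$$
The $j$-th minimum is the order at $p_j$ of the flat norm $|\omega|$. Away from zeros, poles and punctures, $\log|\omega|$ is subharmonic, and it is harmonic only if $W$ is flat. Green's formula gives $\deg_\xi W\le0$, with equality exactly when $W$ is flat.

Flat subbundles are meromorphic in the frames $b$, as one sees by diagonalizing the local monodromy. So the generic fibre is a direct sum of irreducible flat subspaces $W_i$. Each has degree $0$, and its proper nonzero subspaces have negative degree.

Keep $E(\nu)$ and $b$ fixed. Then $\deg_\xi W$ is a minimum of functions of the form $\text{integer}-\sum\chi_j(\xi_j)$. So its sign does not change when $\xi$ is replaced by $\xi^0$.

Now $m\deg_{\xi^0}W$ is the degree of the corresponding subbundle $\tilde W\subset\tilde E(V)$. Comparing degrees gives $\tilde E(V)=\bigoplus\tilde W_i$. Every proper nonzero $\Gamma$-invariant subbundle of $\tilde W_i$ has negative degree. The Harder–Narasimhan filtration and the socle are $\Gamma$-invariant, so $\tilde W_i$ is polystable.

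For the last assertion we use Richardson's tangent space argument. The differential of $\pi_{\xi^0}$ is
$$H^1(\tilde C,\tilde E(\mathfrak g))^\Gamma\to H^1(\tilde C,\tilde E(\mathfrak{sl}(V))).$$
It is injective at every point, because $\mathfrak g$ is a direct summand of $\mathfrak{sl}(V)$. So all orbits of $\operatorname{Aut}\tilde E(V)$ on the fibre of $\pi_{\xi^0}$ are open, and hence closed. This fibre lies over a closed point of the semistable stack. ∎

Let $\nu$ have $\eta=\xi\in\mathfrak A^n\cap\sigma^\circ$. Choose a nonzero $\hat x\in\mathcal L^{-1}$ over $x(\nu)$. Define a ring homomorphism $A\to\mathbb C$ by
$$s\longmapsto s(\hat x)\prod_\alpha(1-\alpha(\xi))^{\,l-\langle\alpha,\chi\rangle}\qquad(s\in A_l\text{ of weight }\chi),\tag{5.1}$$
with $0^0=1$. The exponents are nonnegative by (F2), so the product is continuous on $\mathfrak A^n$. It is nonzero exactly when $\chi\in l\sigma$.

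By Lemma 5.2 and (F3), we obtain:

> **(∗)** For each rational $\xi^0$ in the cell of $\xi$, some theta section of slope $\xi^0$ has nonzero image under (5.1).

So (5.1) defines a point $\Psi(\nu)\in Y$, depending continuously on $\nu$. Rescaling gives the equivalent formula
$$\Psi(\nu)=\lim_{t\to\infty}e^{t\lambda}e^{a(\xi)}x(\nu).\tag{5.2}$$
The stabilizer of $\xi$ in $\mathbf K$ fixes $\lambda$ and $a(\xi)$. Hence $\Psi$ extends uniquely to an equivariant map $N\to Y$. The extension is continuous, because $\mathbf K\times\{\nu:\eta\in\mathfrak A^n\}\to N$ is a quotient map.

**Lemma 5.3.** *$\Psi$ is constant on $\sim$-classes.*

*Proof.* Assume $\eta=\xi\in\mathfrak A^n\cap\sigma^\circ$. Changing $f$ by an element of $S$ changes $b$ by an element of $z^\xi Sz^{-\xi}$. That group is generated by the copies of $SL_2$ in (F2) with $\alpha\in R_\sigma$.

Pull $\mathcal L$ back to such an $SL_2$ by an orbit map, and trivialize it. By (F2), a section with weight in $l\sigma$ becomes a function that vanishes everywhere or nowhere. Such a function on $SL_2$ is constant. Sections of all other weights are killed by (5.1). ∎

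## 6. Monotonicity

**Proposition 6.1.** *Suppose $\Psi(\nu')=g\Psi(\nu)$ with $g\in\mathbf G$. Then $\Delta(g;\eta,\eta')\ge0$. If equality holds, then $\nu'\sim k\nu$, where $k$ is the unitary part of $g$.*

*Proof.* By equivariance we may assume that $\eta=\xi$ and $\eta'=\xi'$ lie in $\mathfrak A^n$. Let $\sigma,\sigma'$ be their faces. Put $y=\Psi(\nu)$, $y'=\Psi(\nu')$, $a=a(\xi)$ and $a'=a(\xi')$. By (∗), choose theta sections $s$ and $s'$ that are nonzero at $y$ and $y'$ respectively. Let $s$ have level $l$ and slope $\xi^0\in\sigma^\circ$.

**Step 1: $\sigma=\sigma'$ and $g\in P$.**

The translates of $s$ span the dual of the irreducible module $V_{l\xi^0}$. Evaluating them at $y$ gives a nonzero vector $v\in V_{l\xi^0}$. By (5.1), the weights of $v$ lie in $l\sigma$, and those of $gv$ lie in $l\sigma'$.

The face $\sigma'$ maximizes a dominant linear function. Since $l\sigma'$ contains a weight of $V_{l\xi^0}$, it contains the highest weight. Thus $\sigma\subset\sigma'$, and $\sigma=\sigma'$ by symmetry.

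Let $V^\sigma$ be the top $\lambda$-eigenspace of $V_{l\xi^0}$. It contains $v$ and $gv$. It is $P$-stable and $H$-irreducible, so its weights lie in $l\sigma^\circ$. Write $g\in PwP$ with $w$ in the Weyl group. Then $wV^\sigma\cap V^\sigma\ne0$, so $w\sigma^\circ$ meets $\sigma^\circ$. Hence $w\lambda=\lambda$ and $g\in P$.

Write $g=hu$ with $h\in H$ and $u\in U$. The functional (5.1) on $A_l$ has the largest possible $\lambda$-weight, so $U$ fixes $y$. Thus $y'=hy$.

**Step 2: an isomorphism of bundles.**

Put $x_1=he^ax(\nu)$ and $x_2=e^{a'}x(\nu')$. By (5.2), both $e^{t\lambda}x_1$ and $e^{t\lambda}x_2$ tend to $y'$. We claim that $x_1$ and $x_2$ have the same image in $\mathcal G=\mathrm{Bun}(\mathcal Q)$.

By (3.2), $\mathcal G\to\mathrm{Bun}(\mathcal P_{\xi^0})$ is a torsor under the affine algebraic group $\mathcal P_{\xi^0}/\mathcal Q$. By (F3) and (F4), the nonvanishing locus $\mathcal G_s$ is therefore an affine quotient.

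The points in a fibre of this torsor correspond to cosets of an algebraic subgroup, so they are closed in the fibre. Lemma 5.2 now shows that $e^ax(\nu)$ is closed in $\mathcal G_s$. Thus $x_1$ is closed in $h\mathcal G_s$. Likewise $x_2$ is closed in $\mathcal G_{s'}$.

The sections $s\circ h^{-1}$ and $s'$ are $\lambda$-eigenvectors that do not vanish at $y'$. So neither vanishes at $x_1$ or $x_2$. Hence $x_1$ and $x_2$ are closed points of $h\mathcal G_s\cap\mathcal G_{s'}$. This is again an affine quotient, being the nonvanishing locus of a section on an affine quotient.

By (F1), a function on this stack pulls back to an element of $A[1/((s\circ h^{-1})s')]_0$. It is invariant under $e^{t\lambda}\in\mathcal Q$. So its values at $x_1$ and $x_2$ both equal its value at $y'$. Functions separate closed points, which proves the claim.

The claim gives an isomorphism $\Phi:E(\nu)\to E(\nu')$ over the punctured curve with $\Phi(b)=b'\gamma$, where
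$$\gamma\in h_0\mathcal Q,\qquad h_0=e^{-a'}he^a .$$
In the flat frames $f$ and $f'$, the matrix of $\Phi$ is $z^{-\xi'}\gamma z^\xi$.

**Step 3: the inequality.**

Computed in flat unitary frames, $q(\Phi)$ is a well-defined function on the punctured curve. It is subharmonic by Lemma 4.1. Let $J$ be as in Lemma 4.3. Green's formula on the complement of the discs gives $J'(0)\le0$, with equality only if $\Phi$ is flat. Therefore
$$\Delta(g;\xi,\xi')\ \ge\ \Delta(h;\xi,\xi')\ \ge\ \Delta(h_0;\xi,\xi')\ \ge\ -\tfrac14J'(0)\ \ge\ 0.\tag{6.1}$$
The first inequality is Lemma 4.2 for $U$, whose roots are positive on $\xi$ and $\xi'$. The second is Lemma 4.4 together with (3.3). The third is Lemma 4.3.

**Step 4: equality.**

Suppose that equality holds throughout (6.1). Then $\Phi$ is flat, so $\Phi_0=z^{-\xi'}\gamma z^\xi$ is constant. It conjugates $e^{2\pi i\xi}$ to $e^{2\pi i\xi'}$. Hence $\xi=\xi'$, $a=a'$ and $\Phi_0\in Z_{\mathbf G}(\xi)S$.

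This group commutes with $\xi-\zeta$. So $z^{-\zeta}\gamma z^\zeta=\Phi_0$, which gives $h_0\in\Phi_0S$. Now $h_0$ commutes with $\xi-\zeta$ and with $\zeta$, hence with $\xi$ and with $a$. Thus $h=h_0$.

By the equality case of Lemma 4.2, $g$ commutes with $\xi$. So $g=h\in\Phi_0S$.

The unitary part of $\Phi$ is an isomorphism $\rho\cong\rho'$. Its matrix in the frames $f,f'$ is the unitary part of $\Phi_0$, which lies in $k(S\cap\mathbf K)$. This says that $\nu'\sim k\nu$. ∎

## 7. Proof of Theorem B

**Injectivity.** Proposition 6.1 with $g=1$ shows that $\Psi$ is injective on $N/\!\sim$.

**Surjectivity and finite generation.** For each cell, choose a rational point and finitely many theta functions covering the corresponding semistable stack. Let $\Theta\subset A$ be the finite-dimensional span of the $\mathbf G$-translates of the resulting theta sections. By Lemma 5.2, $\Theta$ has no common zero on $\Psi(N)$.

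Call a nonzero chosen section *interior* if its slope lies in the interior of $\Pi^n$. For an interior section $s$ we have $\mathcal Q=\mathbf G_1$, so $\mathcal F_s$ is an affine quotient, as in Step 2.

An automorphism of $E$ fixing a frame is unipotent, because its characteristic polynomial on $E(V)$ is constant. So the closed points of $\mathcal F_s$ have stabilizers that are both reductive and unipotent, hence trivial. Closed orbits in an affine presentation thus have maximal dimension, so all orbits are closed. By Luna's slice theorem, $\mathcal F_s$ is a smooth affine variety.

Let $A'\subset A$ be a finitely generated, $\mathbf G$-stable graded subalgebra containing $\Theta$. Take it large enough that $A'[1/s]_0=A[1/s]_0$ for each interior $s$. Put $Y'=\operatorname{Proj}A'$.

Let $Y^\circ\subset Y'$ be the union of the translates of the sets $\{s\ne0\}$ with $s$ interior. It is also an open subset of $Y$. The map $\Psi$ induces a continuous map $\Psi':N\to Y'$, and
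$$\Psi'^{-1}(Y^\circ)=N^\circ:=\{\nu:\eta\in\operatorname{int}\Omega^n\}.$$
Indeed, $\supset$ follows from the choice of the sections. For $\subset$, the module generated by an interior section has all its weights in the interior of $l\Pi^n$. So (5.1) kills it when $\xi\in\partial\Pi^n$.

The set $N^\circ$ contains the trivial connection. So $Y^\circ$ is nonempty. It is therefore a connected manifold, dense in $Y'$, of real dimension $2(g_C-1+n)\dim G$.

The map $\eta\mapsto e^{2\pi i\eta}$ embeds $\operatorname{int}\Omega$ as an open subset of $K$. So $N^\circ$ is open in the space $K^{2g_C-2+2n}$ of framed flat bundles. It is a manifold of the same dimension as $Y^\circ$, and $\sim$ is trivial on it.

The continuous injection $N^\circ\to Y^\circ$ is open, by invariance of domain. Its image is $\Psi'(N)\cap Y^\circ$, which is closed in $Y^\circ$. Hence it is onto. By compactness and density, $\Psi'(N)=Y'$.

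It follows that $\Theta$ has no common zero on $Y'$. So $A'$ is finite over the subalgebra $\mathbb C[\Theta]$. This holds for all large $A'$, so $A$ is integral over $\mathbb C[\Theta]$.

Since $A'[1/s]_0=A[1/s]_0$, the domains $A'$ and $A$ have the same fraction field once $A'$ is large. By finiteness of integral closure, $A$ is finitely generated. We may now take $A'=A$. Then $\Psi:N/\!\sim\ \to Y$ is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism.

**The weak moment map.** We have $\Delta(e^X;\eta,\eta')=2\langle X,\eta'-\eta\rangle$. So (M1) is Proposition 6.1 with $g=e^X$.

For (M2), suppose $X$ fixes $\Psi(\nu)$. Equivariance under $e^{itX}$ gives $[X,\eta]=0$. So we may assume $X\in\mathfrak a^n$ and $\eta=\xi\in\mathfrak A^n$. By (∗), the weight of $X$ on $\mathcal O(-1)$ at $\Psi(\nu)$ is $\langle X,\xi^0\rangle$ for every rational $\xi^0$ in the cell of $\xi$. Let $\xi^0\to\xi$. ∎

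## 8. Gluing: proof of Theorem A

The Kempf–Ness theorem holds for weak moment maps. Let $Y=\operatorname{Proj}A$ be any polarized projective $\mathbf G$-variety with a weak moment map $\mu_Y$. Let $M$ be a closed $\mathbf G$-subvariety of a representation that is unitary for $\mathbf K$. Assume that its moment map, given by $\langle X,\mu_M(v)\rangle=\langle Xv,v\rangle$, is proper. Put $\mu=\mu_Y+\mu_M$ on $Y\times M$.

**Lemma 8.1.** *The quotient map induces a homeomorphism*
$$\mu^{-1}(0)/\mathbf K\cong\operatorname{Proj}\,(A\otimes\mathbb C[M])^{\mathbf G}.$$

*Proof.* Let $p=(y,v)$, and lift it to $\hat p=(\hat y,v)$ with $\hat y\ne0$ in an affine cone over $Y$. The function $t\mapsto\langle X,\mu(e^{tX}p)\rangle$ is strictly increasing unless $X$ fixes $p$. Let $w(p,X)$ be its limit as $t\to\infty$.

By (M2), the contribution of $Y$ to $w$ is the largest $X$-weight occurring in $\hat y$, normalized by the degree. The contribution of $M$ is $0$ if $e^{tX}v$ converges, and $+\infty$ otherwise. So $w\le0$ exactly when $e^{tX}\hat p$ converges, and $w<0$ exactly when it converges to a point of $\{0\}\times M$.

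Suppose $\mu(p)=0$. If $e^{tX}\hat p$ converges, monotonicity forces $X$ to fix $p$ with weight zero, so $X$ fixes $\hat p$. By the Hilbert–Mumford criterion for closed orbits [Ke], the orbit of $\hat p$ is closed. Thus $p$ is polystable.

Two zeros of $\mu$ with the same image are therefore of the form $p$ and $ke^Xp$. Strict monotonicity gives $e^Xp=p$. This proves injectivity.

Now let $p$ be semistable and let $\varepsilon>0$. The vector field $X\mapsto\mu(e^Xp)+\varepsilon X$ points outward on large spheres, by monotonicity. By Brouwer's theorem it has a zero $X_\varepsilon$.

Suppose $\varepsilon|X_\varepsilon|\ge c>0$ along a sequence $\varepsilon\to0$. Then $|X_\varepsilon|\to\infty$. Let $X$ be a limit point of $X_\varepsilon/|X_\varepsilon|$. Monotonicity and continuity give $\langle X,\mu(e^{tX}p)\rangle\le-c$ for all $t$. So $w(p,X)<0$, contradicting semistability.

Hence $\mu(e^{X_\varepsilon}p)\to0$. By properness, a subsequence of $e^{X_\varepsilon}p$ converges to a zero of $\mu$. That zero is semistable, so it has the same image as $p$. The map is thus a continuous bijection from a compact space to a Hausdorff space. ∎

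Let $C$ be the normalization of $C_0$. Mark it at the $p_j$ and at the two preimages $e^\pm$ of each node $e$. If $C_0$ is smooth and unmarked, add one point with $r=0$; this changes neither side of Theorem A.

Let $N$, $Y$ and $\mathbf G$ be the products over the components of $C$. Theorem B holds for these products. We attach the following factors, where $v_i$ is a unit highest weight vector of the fundamental representation $V_{\varpi_i}$. The implosion models in (b) and (c) come from [GJS, HiMM].

**(a) A node $e\notin D$.** Take $G\subset\operatorname{End}V$, with its two-sided action. The point $ke^X$ has moment $(\operatorname{Ad}_k\kappa,-\kappa)$, where $\kappa$ is the gradient at $X$ of $\frac12\operatorname{tr}e^{2X}$. This function on $\mathfrak p$ is strictly convex and superlinear, so $X\mapsto\kappa$ is a homeomorphism. We label the point $[k,\kappa]$.

**(b) A node $e\in D$.** Take the closure of the $G\times G$-orbit of $(v_iv_i^*)_i$ in $\bigoplus\operatorname{End}V_{\varpi_i}$. Its coordinate ring is $\bigoplus_\chi V_\chi^*\otimes V_\chi$, with the Cartan product.

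By the Iwasawa decomposition, its points are $(c_i\,k_1v_i(k_2v_i)^*)_i$ with $c_i\ge0$ and $k_1,k_2\in K$. Label this point $[k,\kappa]$, where $k=k_1k_2^{-1}$ and $\kappa=\operatorname{Ad}_{k_2}\sum c_i^2\varpi_i$. The moment is again $(\operatorname{Ad}_k\kappa,-\kappa)$. Now $k$ is determined exactly modulo $[K_\kappa,K_\kappa]$.

**(c) A point $p_j$, for $\mathbb V_D$.** Take the closure of the orbit of $(v_i^*)_i$ in $\bigoplus V_{\varpi_i}^*$, with coordinate ring $\bigoplus V_\chi$. Its points are $[k,\xi]$, with $\xi$ dominant and $k\in K/[K_\xi,K_\xi]$. The moment is $-\operatorname{Ad}_k\xi$.

**(c′) A point $p_j$, for $\mathbb V_D(\mathbf r)$.** Instead multiply $Y$ by the flag variety $\operatorname{Proj}\bigoplus_lV_{lr_j}=K/K_{r_j}$. Its moment map is $k\mapsto-\operatorname{Ad}_kr_j$.

Let $M$ be the product of the affine factors. Its moment map is proper.

**The algebraic quotient.** Taking invariants with a factor (a) replaces the two frames at $e^\pm$ by an isomorphism between the two fibres. This produces $G$-bundles on $C_D$. Taking invariants with (b), (c) or (c′) selects sections of the line bundles with the indicated weights.

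On a nodal curve, as on a smooth one, these sections are the conformal blocks, compatibly with multiplication ([BF, Theorem 1.7], [BG, Theorem 9.2]). So the ring of invariants is $\mathbb V_D$, or $\mathbb V_D(\mathbf r)$. It is finitely generated by Theorem B and Hilbert's theorem. By Lemma 8.1, its Proj is $\mu^{-1}(0)/\mathbf K$.

**The topological quotient.** Let $N_0\subset N$ be the compact set where $\eta_{e^+}=-\eta_{e^-}$ for every node and $\eta_{p_j}\in\mathfrak A$ for every $j$. In case (c′), require $\eta_{p_j}=r_j$.

To $\nu\in N_0$ attach the points of the above factors with $k=1$ whose moments cancel $\eta$. This defines a continuous map $N_0\to\mu^{-1}(0)/\mathbf K$. It is onto, since $\mathbf K$ can move every label $k$ to $1$.

We can also glue the circles around $e^\pm$ by $z_{e^+}z_{e^-}=1$, matching the frames $f_{e^\pm}$. This gives a continuous surjection from $N_0$ to $\mathcal R$, or to $\mathcal R(\mathbf r)$.

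By Theorem B, two points $\nu,\nu'\in N_0$ have the same image in $\mu^{-1}(0)/\mathbf K$ exactly when $\nu'\sim k\nu$ for some $k\in\mathbf K$ satisfying the middle column below. In each row, $\eta$ and $u=e^{2\pi i\eta}$ are those of $\nu$ at the point concerned.

| Factor | Condition on $k$ | Condition on $\phi$ |
|---|---|---|
| (a) | $k_{e^-}^{-1}k_{e^+}=1$ | $\phi_{e^-}^{-1}\phi_{e^+}\in S(u)$ |
| (b) | $k_{e^-}^{-1}k_{e^+}\in[K_\eta,K_\eta]$ | $\phi_{e^-}^{-1}\phi_{e^+}\in Z'(u)$ |
| (c) | $k_{p_j}\in[K_\eta,K_\eta]$ | $\phi_{p_j}\in Z'(u)$ |
| (c′) | $k_{p_j}\in K_\eta$ | $\phi_{p_j}\in Z(u)$ |

The glued bundles are $D$-congruent exactly when there is an isomorphism $\rho\cong\rho'$ whose matrices $\phi$ in the frames $f,f'$ satisfy the right column.

These two conditions are equivalent. The relation $\nu'\sim k\nu$ says that $\eta'=\operatorname{Ad}_k\eta$ and that some isomorphism has $\phi\in kS(u)$ at every marked point. So the middle column implies the right column, by (1.1).

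Conversely, suppose $\phi$ is given. At $e^-$, the elements $\operatorname{Ad}_\phi^{-1}\eta'$ and $\eta$ of $\Omega$ have the same exponential. They are therefore conjugate under $Z(u)=S(u)K_\eta$. So we can choose $k_{e^-}\in\phi_{e^-}S(u)$ carrying $\eta$ to $\eta'$. By (1.1), we can then choose $k_{e^+}\in\phi_{e^+}S(u)$ and $k_{p_j}\in\phi_{p_j}S(u)$ satisfying the middle column.

Both surjections from $N_0$ are quotient maps. Hence $\mu^{-1}(0)/\mathbf K$ is homeomorphic to $\mathcal R/\!\approx_D$, or to $\mathcal R(\mathbf r)/\!\approx_D$.

**The torus action.** An element $t\in T\cap K$ of a grading torus scales the $i$-th summand in (b) or (c) by $\varpi_i(t)$. For dominant $\xi$, this takes $[k,\xi]$ to $[kt,\xi]$ in (b), and to $[kt^{-1},\xi]$ in (c). The first is a regluing along $c_e$ by an element of the maximal torus. The second is a rotation of the boundary frame. This completes the proof of Theorem A. ∎
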